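\documentclass[12pt]{amsart}
\usepackage{amssymb}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}{Claim}[equation]
\theoremstyle{definition}
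\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{case}[equation]{}
\newtheorem{assumption}[equation]{Assumption}

\title[Finite reflection subgroups of Cremona groups]
{Finite reflection subgroups of Cremona groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act on a rationally connected variety. If it is
generated by elements that fix hypersurfaces of positive geometric genus,
then it is a central quotient of a complex reflection group. In all
dimensions together, exactly four simple groups can contain such an
element.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Cr_n(\CC)$ denote the Cremona group of rank $n$, that is, the group
$\Bir(\PP^n)$ of birational self-maps of complex projective $n$-space.
For the finite subgroups of $\Cr_2(\CC)$ see \cite{DI}.
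The starting point in rank $3$ is the following result.

\begin{theorem}[Prokhorov \cite{Pro12}]\label{theorem-Prokhorov}
The finite simple groups acting faithfully on rationally connected
threefolds are
\[
\A_5,\quad \A_6,\quad \A_7,\quad \PSL_2(7),\quad \SL_2(8),\quad
\PSp_4(3),\quad \PSL_2(11).
\]
All but the last one embed into $\Cr_3(\CC)$.
\end{theorem}

\noindent
There are now three-dimensional classifications for quasi-simple
\cite{BCDP}, almost simple \cite{Fue} and abelian \cite{Log} groups as
well. In each higher dimension the list of simple groups is finite, by
the Jordan property \cite{PS}, \cite{Bir}. To my knowledge none of these
lists is known, and every finite simple group appears in them sooner or
later.

This paper treats a class of finite subgroups for which the answer turns
out not to depend on the dimension. In the plane, the basic conjugacy
invariant of a transformation of finite order is its fixed curve of
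positive genus. Such a curve distinguishes the de Jonqui\`eres, Geiser and
Bertini involutions \cite{BB} and obstructs stable linearization
\cite{BP}. Non-uniruled fixed surfaces play a similar role in dimension
three \cite{Pro13}.

\begin{definition}\label{definition-reflection}
Let $X$ be a rationally connected variety of dimension $n\ge 2$.
A non-trivial element $\tau\in\Bir(X)$ of finite order is a
\emph{reflection of positive genus} if, on a smooth projective model of
$X$, it restricts to the identity on a prime divisor $D$ with
$p_g(D)>0$. We call $D$ a \emph{mirror} of $\tau$.
\end{definition}

\noindent
The choice of the model is irrelevant (see \ref{regularization}).
For simple groups we obtain the following.

\begin{theorem}\label{theorem-simple}
Let $X$ be a rationally connected variety of any dimension $n\ge2$ and let
$G\subset\Bir(X)$ be a finite simple group containing a reflection of
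positive genus. Then $G$ is one of the groups
\begin{equation}\label{eq-simple}
\A_5,\quad \PSL_2(7),\quad \PSp_4(3),\quad \Sp_6(2).
\end{equation}
If $G$ is only assumed to be quasi-simple, and the reflection is not
central, then there are two more possibilities, $3.\A_6$ and $\Sp_4(3)$.
Each of these six groups occurs.
\end{theorem}

\noindent
This is a special case of a birational version of the Shephard--Todd
classification.

\begin{theorem}\label{theorem-main}
Let $X$ be a rationally connected variety of dimension $n\ge 2$ and let
$G\subset\Bir(X)$ be a finite group generated by reflections of positive
genus. Then $G\simeq W/Z$, where $W$ is a finite complex reflection group
and $Z$ is a central subgroup with $Z\cap[W,W]=\{1\}$. Every reflection of
positive genus in $G$ is the image of a reflection in $W$ of the same
order. Conversely, every finite complex reflection group acts faithfully
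on a Fano manifold so that all its reflections have positive genus.
\end{theorem}

\begin{corollary}\label{corollary-factors}
Let $G$ be any finite subgroup of $\Cr_n(\CC)$, $n\ge2$, or more generally
of $\Bir(X)$ with $X$ as above. The normal subgroup generated by the
reflections of positive genus in $G$ has no non-abelian composition
factors other than
\[
\A_k,\quad \PSL_2(7),\quad \PSp_4(3),\quad \PSU_4(3),\quad \Sp_6(2),\quad
\Omega_8^+(2).
\]
\end{corollary}

When the generators are conjugate, we determine exactly which subgroups
$Z$ are possible, and we recover the reflection representation from the
action.

\begin{theorem}\label{theorem-one-class}
In Theorem \ref{theorem-main} assume that $G$ is not cyclic and is
generated by the conjugates of one reflection of positive genus, with
mirror $D$. Let $\omega\neq0$ be a rational $n$-form whose only pole is a
simple pole along $D$; such forms exist. Let $V$ be the $\CC$-span of the
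$G$-orbit of the rational $n$-vector field $\omega^{-1}$, and put
$r:=\dim V$. Then $r\ge2$, and there are
\begin{enumerate}
\item
an irreducible finite group $W\subset\GL(V)$ generated by one conjugacy
class of reflections, and
\item
a divisor $c$ of $r-1$ such that $W$ contains the scalar group $\muu_c$,
\end{enumerate}
for which $G\simeq W/\muu_c$. The class of $w\in W$ acts on $V$ as
$\det(w)^{-1}w$. Conversely, for every pair $(W,c)$ as in
\textup{(1)} and \textup{(2)} with $r\ge 2$, the group $W/\muu_c$ occurs.
\end{theorem}

\begin{remark}
Theorem \ref{theorem-main} applies to any finite Galois cover
$X\to\PP^n$, $n\ge 2$, such that $X$ is rationally connected and the
components of the ramification divisor have $p_g>0$. Indeed, the Galois
group is generated by the inertia groups of these components.
\end{remark}

\begin{remark}
These results fall short of an analogue of Theorem
\ref{theorem-Prokhorov} for $n\ge4$: they say nothing about actions
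without reflections of positive genus. Two further questions are left
open. The proof does not cover non-uniruled fixed divisors with $p_g=0$.
Also, the converse statements concern rationally connected varieties. Among
the groups \eqref{eq-simple} I have \emph{rational} examples only for
$\PSL_2(7)$ and $\PSp_4(3)$.
\end{remark}

The proof combines two classical ideas. The first is used by Chevalley
\cite{Che} and Demazure \cite{Dem}: for a linear reflection $\tau$ with
mirror $\{\ell=0\}$, the operator $s\mapsto(\tau s-s)/\ell$ lowers the
degree of polynomials. On a general variety we cannot divide by an
equation of the mirror without leaving the class of $G$-invariant line
bundles. The second idea is the method of successive adjoints of
Castelnuovo, Kantor and Wiman (see \cite{BPV}, \cite{DI}): on a rationally
connected variety, adding the canonical class lowers degrees. Thus we
replace $1/\ell$ with the form $\omega$. The operator
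\[
s\longmapsto(\tau s-s)\,\omega
\]
sends sections of $L$ to sections of $K_X\otimes L$, and this bundle is
again $G$-invariant. It follows that $\tau$ is a linear reflection in the
first degree in which it acts non-trivially, once we take the field
generated in lower degrees as the field of scalars. Neither the Minimal
Model Program nor the classification of finite simple groups is used.

The examples, including those needed for the converse statements, are in
\S\ref{section-examples}. Facts on linear groups are recalled in
\S\ref{section-linear}. In \S\ref{section-reduction} we pass from $X$ to a
graded ring. Theorem \ref{theorem-main} is proved in
\S\ref{section-general}, and Theorems \ref{theorem-one-class} and
\ref{theorem-simple} in \S\ref{section-one-class}.

\subsection*{Conventions}
We work over $\CC$. Simple groups are non-abelian. A group is
\emph{quasi-simple} if it is perfect and its quotient by the center is
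simple. We write $\Sy_k$, $\A_k$ and $\muu_k$ for the symmetric group, the
alternating group and the group of $k$-th roots of unity, and $Z(W)$ for
the center of $W$. A \emph{reflection} of a vector space, over any field
containing $\CC$, is a linear map $w$ of finite order such that $w-1$ has
rank one. The geometric genus $p_g$ is computed on a smooth projective
model.

\section{Examples}\label{section-examples}
The first example realizes all the groups that we need. For the
notation $G_{23}$, $G_{24}$, etc., see Theorem \ref{theorem-ST}.

\begin{example}\label{example-main}
Let $W\subset\GL_r(\CC)$ be a finite reflection group. Let $c=1$, or let
$r\ge2$ and let $c$ be a divisor of $r-1$ with $\muu_c\subset W$. Choose
homogeneous $W$-invariants $f_1,\dots,f_r$ whose only common zero is the
origin. Their degrees $d_j$ are divisible by $c$. After raising the $f_j$
to powers we have $d_j\ge4c$. Define the integer $m$ by
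\begin{equation}\label{eq-index}
r+cm=d_1+\dots+d_r+1 .
\end{equation}
Then $m>3r$. Take general forms $g_j(y_1,\dots,y_m)$ of degrees $d_j/c$ and
put
\[
X:=\{f_j(x)=g_j(y),\ j=1,\dots,r\}\subset\PP(1^r,c^m).
\]
The group $W$ acts on $X$ through the coordinates $x$. A reflection
$w\in W$ fixes pointwise the section $D\subset X$ by its hyperplane.

Let $\hat D\subset\hat X\subset\CC^{r+m}$ be the affine cones. They meet
$\{y=0\}$ only at the origin. By Bertini's theorem they are complete
intersections of dimensions $m-1$ and $m$, smooth outside the origin. So
$X$ and $D$ are irreducible and have quotient singularities. Outside the
origin the action of $\CC^*$ is free if $c=1$. If $c>1$, it is free outside
$\{x=0\}$, which has codimension $r$ in $\hat X$ and codimension
$r-1\ge2$ in $\hat D$. Hence \eqref{eq-index} and adjunction give
\[
\OOO_X(K_X)\simeq\OOO_X(-1),\qquad \OOO_D(K_D)\simeq\OOO_D .
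\]
Thus $X$ is a log terminal Fano variety, smooth if $c=1$. It is rationally
connected by \cite{Zha}. The singularities of $D$ are log terminal and
Gorenstein, hence canonical, so $p_g(D)=1$.

The $g_j$ form a regular sequence, so the projection $\hat X\to\CC^r$ is
dominant. If $w\in W$ acts trivially on $X$, then
$(wx,y)=(\lambda x,\lambda^cy)$ at a general point of $\hat X$. This forces
$\lambda\in\muu_c$ and $w=\lambda$. Therefore $W/\muu_c$ acts faithfully on
$X$, and every reflection of $W$ acts as a reflection of positive genus.
\end{example}

There are also classical rational examples.

\begin{example}
Let $f_4$ be Klein's quartic form. The group $\PSL_2(7)=G_{24}/\muu_2$ acts
on the del Pezzo surface $\{y^2=f_4(x)\}\subset\PP(1,1,1,2)$. Each
involution fixes an elliptic curve.
\end{example}

\begin{example}
The group $\PSp_4(3)=G_{33}/\muu_2$ acts on the Burkhardt quartic in
$\PP^4$, which is a nodal rational threefold (see \cite{Pro12}). Each
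reflection of $G_{33}$ fixes a hyperplane section. This section is a nodal
quartic surface, so it has $p_g=1$.
\end{example}

Finally, neither of the two hypotheses in Definition
\ref{definition-reflection} can be omitted.

\begin{example}
Let a finite simple group $G$ act linearly and faithfully on $\PP^n$. An
involution $\tau\in G$ fixes pointwise the exceptional divisor of the
blowup of a component of its fixed locus. This divisor appears on a
suitable smooth $G$-model. So \emph{every} finite simple group acts on a
rational variety with an element fixing a rational divisor.
\end{example}

\begin{example}
Let a finite simple group $S$ act faithfully on a curve $C$ of genus at
least $2$. The involutions $(x,y)\mapsto(g^{-1}y,gx)$, $g\in S$, of
$C\times C$ fix curves isomorphic to $C$. They generate
$(S\times S)\rtimes\muu_2$. Thus Corollary \ref{corollary-factors} has no
analogue for varieties of general type.
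\end{example}

\section{Finite linear reflection groups}\label{section-linear}
Every finite complex reflection group is a direct product of irreducible
ones. We use the following part of their classification.

\begin{theorem}[\cite{ST}, see also \cite{LT}]\label{theorem-ST}
An irreducible finite reflection group $W\subset\GL_r(\CC)$ is one of the
following:
\begin{enumerate}
\item
a member of the infinite series, which is an extension of a symmetric group
by an abelian normal subgroup;
\item
a group with $r=2$ and $W/Z(W)\simeq\A_4$, $\Sy_4$ or $\A_5$;
\item
one of the solvable groups $G_{25}$, $G_{26}$, $G_{28}$;
\item
one of the groups in the two tables below.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|}
\hline
&r&W\\
\hline
G_{23}&3&\A_5\times\muu_2\\
G_{24}&3&\PSL_2(7)\times\muu_2\\
G_{27}&3&3.\A_6\times\muu_2\\
G_{32}&4&\Sp_4(3)\times\muu_3\\
G_{33}&5&\PSp_4(3)\times\muu_2\\
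G_{36}&7&\Sp_6(2)\times\muu_2\\
\hline
\end{array}
\qquad
\begin{array}{|c|c|l|}
\hline
&r&W/Z(W)\\
\hline
G_{29}&4&(\muu_2)^4.\Sy_5\\
G_{30}&4&(\A_5\times\A_5).2\\
G_{31}&4&(\muu_2)^4.\Sy_6\\
G_{34}&6&\PSU_4(3).2\\
G_{35}&6&\PSp_4(3).2\\
G_{37}&8&\Omega_8^+(2).2\\
\hline
\end{array}
\]
\end{theorem}

Our reflection groups will first appear over function fields.

\begin{lemma}\label{lemma-descent}
Let $\Bbbk\supset\CC$ be a field and let $U$ be a $\Bbbk$-vector space,
possibly of infinite dimension. Let $\Gamma\subset\GL(U)$ be a finite group
generated by reflections. Then
\[
U\simeq U^\Gamma\oplus(V\otimes_\CC\Bbbk),
\]
where $V$ is a finite-dimensional faithful complex representation with
$V^\Gamma=0$. Every element of $\Gamma$ that is a reflection of $U$ is a
reflection of $V$.
\end{lemma}

\begin{proof}
Averaging gives $U=U^\Gamma\oplus U'$ with $U'$ invariant. The space
$U^\Gamma$ is a finite intersection of hyperplanes, so $\dim U'<\infty$. The
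algebra $\Bbbk[\Gamma]=\CC[\Gamma]\otimes\Bbbk$ is a product of matrix
algebras, and its simple modules come from those of $\CC[\Gamma]$. Hence
$U'\simeq V\otimes\Bbbk$. For each $\gamma\in\Gamma$, the ranks of
$\gamma-1$ on $U$ and on $V$ are equal.
\end{proof}

\section{Main reduction}\label{section-reduction}
\begin{case}\label{regularization}
\textbf{Regularization.}
Let $X$ be rationally connected of dimension $n\ge2$ and let
$G\subset\Bir(X)$ be finite. By regularization and equivariant resolution
(see \cite[\S4]{Pro12}, \cite{AW}) we may assume that $X$ is smooth and
projective and that $G$ acts biregularly.

A divisor contracted by a birational map between smooth projective
varieties is ruled \cite[Ch.~VI, \S1]{Kol}, so it has $p_g=0$. Hence a
mirror is present on every smooth projective model. On our model it is a
component of the fixed locus of an automorphism of finite order, so it is
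smooth.

We use two properties of $X$ (see \cite[Ch.~IV]{Kol}). First, $X$ has no
non-zero holomorphic forms of positive degree. In particular,
\begin{equation}\label{eq-vanishing}
H^0(X,K_X)=0,\qquad H^1(X,K_X)\simeq H^{n-1}(X,\OOO_X)^*=0 .
\end{equation}
Second, $X$ contains a free rational curve $C$. For a line bundle $L$ put
$\deg L:=L\cdot C$. The deformations of $C$ cover a dense subset of $X$,
and
\begin{equation}\label{eq-degree}
\deg K_X<0,\qquad \deg L\ge0\ \text{ whenever }H^0(X,L)\neq0 .
\end{equation}
\end{case}

\begin{lemma}\label{lemma-form}
Let $\tau\in G$ be a reflection of positive genus with mirror $D$. Then
$H^0(X,K_X(D))\neq0$, and $\tau$ acts trivially on this space.
\end{lemma}

\begin{proof}
The residue sequence
\[
0\longrightarrow K_X\longrightarrow K_X(D)\longrightarrow K_D
\longrightarrow0
\]
is $\tau$-equivariant. By \eqref{eq-vanishing} it gives an isomorphism
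$H^0(X,K_X(D))\simeq H^0(D,K_D)$. The latter space has dimension
$p_g(D)>0$, and $\tau$ acts on it trivially.
\end{proof}

\begin{case}\label{ring}
\textbf{The adjoint ring.}
Fix a $G$-linearized very ample line bundle $H$. Give $K_X$ its natural
linearization, and put
\[
R:=\bigoplus_{(a,b)\in\ZZ^2}R_{a,b},\qquad
R_{a,b}:=H^0\bigl(X,K_X^{\otimes a}\otimes H^{\otimes b}\bigr).
\]
This is a subring of a ring of Laurent polynomials in two variables over
$\CC(X)$, so it is a domain. Let $Q$ be its field of fractions. A rational
section of $K_X^{\otimes a}\otimes H^{\otimes b}$ becomes regular after
multiplication by a suitable section of a power of $H$. So it is an
element of $Q$, homogeneous of bidegree $(a,b)$. In particular, rational
$n$-forms and rational $n$-vector fields are elements of $Q$ of bidegrees
$(1,0)$ and $(-1,0)$.

Let $R_e$ be the sum of all $R_{a,b}$ with $a\deg K_X+b\deg H=e$. By
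\eqref{eq-degree},
\[
R=\bigoplus_{e\ge0}R_e .
\]
We do not need the spaces $R_e$ to be finite-dimensional.

Let $(t_1,t_2)\in T:=(\CC^*)^2$ act on $R_{a,b}$ as $t_1^at_2^b$. Then
$G\times T$ acts on $R$ by graded $\CC$-algebra automorphisms. This action
is faithful. Indeed, let $(g,t_1,t_2)$ act trivially. Then $g$ acts on
$H^0(X,H)$ as a scalar, so $g=1$ and $t_2=1$. Since $R_{1,b}\neq0$ for
$b\gg0$, we also get $t_1=1$.
\end{case}

\begin{case}\label{lifting}
\textbf{Lifting of reflections.}
Let $\tau\in G$ be a reflection of positive genus with mirror $D$. Since
$D$ is connected and projective, $\tau$ acts on the line bundles $K_X|_D$
and $H|_D$ as constants $\zeta$ and $\eta$. These are roots of unity whose
orders divide the order of $\tau$. Put
\[
\tilde\tau:=(\tau,\zeta^{-1},\eta^{-1})\in G\times T .
\]
This element depends on the pair $(\tau,D)$ and has the same order as
$\tau$.
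\end{case}

\begin{lemma}\label{lemma-lowering}
Let $0\neq\omega\in H^0(X,K_X(D))$. Then for every $e$ we have, inside $Q$,
\[
\omega\cdot(\tilde\tau-1)R_e\subset\bigoplus_{i<e}R_i .
\]
\end{lemma}

\begin{proof}
By construction $\tilde\tau$ acts trivially on the restriction of
$K_X^{\otimes a}\otimes H^{\otimes b}$ to $D$. So for $s\in R_{a,b}$ the
section $\tilde\tau s-s$ vanishes along $D$. Its product with $\omega$ has
no poles, that is, it lies in $R_{a+1,b}$. Finally, $\deg K_X<0$.
\end{proof}

\section{The general case}\label{section-general}
The property in Lemma \ref{lemma-lowering} is enough to make a group a
reflection group.

\begin{proposition}\label{proposition-linearization}
Let $R=\bigoplus_{e\ge0}R_e$ be a graded $\CC$-algebra which is a domain,
with field of fractions $Q$. Let $W$ be a finite group of graded
$\CC$-algebra automorphisms of $R$, generated by a set $\Sigma$ of
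non-trivial elements. Assume that for each $w\in\Sigma$ there is a non-zero
$\omega_w\in Q$ with
\begin{equation}\label{eq-lowering}
\omega_w\cdot(w-1)R_e\subset\bigoplus_{i<e}R_i\qquad\text{for all }e .
\end{equation}
Then $W$ has a faithful finite-dimensional complex representation in which
every element of $\Sigma$ is a reflection.
\end{proposition}

\begin{proof}
Let $Q_e\subset Q$ be the subfield generated by $R_0,\dots,R_e$, and put
$Q_{-1}:=\CC$. These subfields are $W$-invariant. Define
\[
P_e:=Q_{e-1}+Q_{e-1}R_e\subset Q_e,\qquad U_e:=P_e/Q_{e-1},
\]
where $Q_{e-1}R_e$ denotes the $Q_{e-1}$-span of $R_e$. Let
$\bar R_e\subset U_e$ be the image of $R_e$. The group $W$ acts on the
$Q_{e-1}$-vector spaces $P_e$ and $U_e$, in general only semilinearly. It
acts $\CC$-linearly on $\bar R_e$, and we denote this representation by
$\rho_e$. From \eqref{eq-lowering} we get
\begin{equation}\label{eq-line}
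(w-1)R_e\subset Q_{e-1}\,\omega_w^{-1}\qquad
\text{for all }w\in\Sigma\text{ and all }e .
\end{equation}
The \emph{level} of $w\in\Sigma$ is the smallest $e$ such that $w$ acts
non-trivially on $R_e$.

\begin{claim}\label{claim-level}
Let $w\in\Sigma$ have level $e$. Then $w$ acts on $P_e$ and on $U_e$ as a
$Q_{e-1}$-linear reflection, and $(w-1)P_e=Q_{e-1}\,\omega_w^{-1}$.
\end{claim}

\begin{proof}[Proof of the claim]
The element $w$ acts trivially on $Q_{e-1}$, so its action on $P_e$ is
linear. The subspace $(w-1)P_e$ is non-zero. By \eqref{eq-line} it lies in
the line $Q_{e-1}\,\omega_w^{-1}$, so it equals this line. Since $w$ has
finite order, it does not fix this line pointwise. Hence the line differs
from $Q_{e-1}$, and $w-1$ has rank one on $U_e$ as well.
\end{proof}

\begin{claim}\label{claim-other}
Let $w\in\Sigma$ have level $e$. Then $\rho_i(w)=1$ for all $i\neq e$.
\end{claim}

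\begin{proof}[Proof of the claim]
For $i<e$ this follows from the definition of the level. Let $i>e$. By Claim
\ref{claim-level} we have $\omega_w^{-1}\in P_e\subset Q_{i-1}$. So
\eqref{eq-line} gives $(w-1)R_i\subset Q_{i-1}$.
\end{proof}

Let $W_e\subset W$ be the subgroup generated by the elements of $\Sigma$ of
level $e$. By Claim \ref{claim-other},
\[
\Gamma_e:=\rho_e(W)=\rho_e(W_e).
\]
Only finitely many of these groups are non-trivial.

\begin{claim}\label{claim-product}
The homomorphism $(\rho_e)_e\colon W\to\prod_e\Gamma_e$ is an isomorphism.
\end{claim}

\begin{proof}[Proof of the claim]
By Claim \ref{claim-other} the subgroup $W_e$ is mapped onto the factor
$\Gamma_e$, so the homomorphism is surjective. Let $w$ lie in its kernel.
We show by induction on $e$ that $w$ acts trivially on $Q_e$. This holds
for $e=-1$. Assume that $w$ acts trivially on $Q_{e-1}$, and let
$s\in R_e$. Then $ws=s+q$ with $q\in Q_{e-1}$, so $w^ks=s+kq$ for all $k$.
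As $w$ has finite order, $q=0$. Thus $w$ acts trivially on $R$, and $w=1$.
\end{proof}

The group $W_e$ acts $Q_{e-1}$-linearly on $U_e$, and $\bar R_e$ spans
$U_e$. So the actions of $W_e$ on $U_e$ and on $\bar R_e$ have the same
kernel. This identifies $\Gamma_e$ with a subgroup of $\GL(U_e)$, which is
generated by reflections by Claim \ref{claim-level}. Lemma
\ref{lemma-descent} gives a faithful complex representation $V_e$ of
$\Gamma_e$ in which the elements of $\Sigma$ of level $e$ are reflections.
Here $V_e=0$ if $\Gamma_e$ is trivial.

By Claim \ref{claim-product} the group $W$ acts faithfully on
$\bigoplus_eV_e$. An element of $\Sigma$ of level $e$ is a reflection of
$V_e$ and acts trivially on the other summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
We use the notation of \S\ref{section-reduction}. Let
$\Sigma\subset G\times T$ be the set of the elements $\tilde\tau$, for all
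reflections of positive genus $\tau\in G$ and all their mirrors. Let $W$ be
the group generated by $\Sigma$. It lies in $G\times(\muu_{|G|})^2$, so it
is finite. By Lemmas \ref{lemma-form} and \ref{lemma-lowering},
Proposition \ref{proposition-linearization} applies. So $W$ is a complex
reflection group in which each $\tilde\tau$ is a reflection.

The projection $W\to G$ is surjective, and its kernel $Z=W\cap T$ is
central. Since $T$ is abelian, $[W,W]\subset G\times\{1\}$. Hence
$Z\cap[W,W]=\{1\}$. The converse is Example \ref{example-main} with $c=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary-factors}]
By Theorem \ref{theorem-main} the subgroup in question is a quotient of a
product of irreducible reflection groups. Their composition factors can be
read off from Theorem \ref{theorem-ST}.
\end{proof}

\section{Case: the generators are conjugate}\label{section-one-class}
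\begin{assumption}\label{assumption-class}
In this section $G$ is not cyclic and is generated by the conjugates of one
reflection of positive genus $\tau$, with mirror $D$. Fix
$0\neq\omega\in H^0(X,K_X(D))$; by \eqref{eq-vanishing} it does have a pole
along $D$. With $\zeta$ and $\eta$ as in \ref{lifting}, the lift of the pair
$(g\tau g^{-1},gD)$ is $(g\tau g^{-1},\zeta^{-1},\eta^{-1})$. We now let
$\Sigma$ be the set of these lifts, and $W\subset G\times T$ the finite
group that they generate. The projection $W\to G$ is surjective and $T$ is
central, so $\Sigma$ is a single conjugacy class of $W$. As before,
$Z:=W\cap T$.
\end{assumption}

Let $V\subset Q$ be the $\CC$-span of the $G$-orbit of $\omega^{-1}$. Its
elements have bidegree $(-1,0)$. Hence
\begin{equation}\label{eq-twist}
(g,t_1,t_2)\cdot v=t_1^{-1}\,g(v)\qquad\text{for all }v\in V,
\end{equation}
and $V$ is also the span of the $W$-orbit of $\omega^{-1}$.

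\begin{lemma}\label{lemma-V}
The representation of $W$ in $V$ is faithful and irreducible. The elements
of $\Sigma$ act on $V$ as reflections, and
$(\tilde\tau-1)V=\CC\,\omega^{-1}$.
\end{lemma}

\begin{proof}
We use the notation of the proof of Proposition
\ref{proposition-linearization}. Conjugate elements have the same level, so
$W=W_e$ for some $e$. Put $\Bbbk:=Q_{e-1}$. By Claims \ref{claim-level} and
\ref{claim-product} the group $W$ acts on $P_e$ faithfully and
$\Bbbk$-linearly, and the elements of $\Sigma$ are reflections. By Lemma
\ref{lemma-descent},
\[
P_e\simeq P_e^W\oplus(V'\otimes_\CC\Bbbk)
\]
for a faithful complex representation $V'$ without invariants.

Decompose $V'$ into irreducible summands. A reflection acts non-trivially
on exactly one of them, and its conjugates act non-trivially on the same
one. Since $\Sigma$ generates $W$ and $V'$ has no invariants, $V'$ is
irreducible.

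Let $v$ span the line $(\tilde\tau-1)V'$. By Claim \ref{claim-level} we
have $\Bbbk\,\omega^{-1}=(\tilde\tau-1)P_e=v\otimes\Bbbk$. So
$\omega^{-1}=v\otimes q$ for some $q\in\Bbbk^*$. Therefore
$V=V'\otimes q\simeq V'$.
\end{proof}

From now on we regard $W$ as a subgroup of $\GL(V)$.

\begin{lemma}\label{lemma-determinant}
For $w=(g,t_1,t_2)\in W$ we have $\det(w)=t_1^{-1}$.
\end{lemma}

\begin{proof}
Both sides are characters of $W$, so it suffices to compare them at
$\tilde\tau$. By Lemma \ref{lemma-form} the element $\tau$ fixes $\omega$.
So \eqref{eq-twist} gives $\tilde\tau\cdot\omega^{-1}=\zeta\,\omega^{-1}$.
By Lemma \ref{lemma-V} this is the only eigenvalue of $\tilde\tau$ different
from $1$. Hence $\det(\tilde\tau)=\zeta$, while $t_1=\zeta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-one-class}]
The form $\omega$ exists by Lemma \ref{lemma-form}. The group $W$ satisfies
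(1) by Lemma \ref{lemma-V}. Its quotient $G=W/Z$ is not cyclic, so
$r\ge2$. By \eqref{eq-twist} and Lemma \ref{lemma-determinant}, the image
in $G$ of an element $w\in W$ acts on $V$ as $\det(w)^{-1}w$.

In particular, each $z\in Z$ is the scalar $\lambda=\det(z)$. Then
$\lambda=\lambda^r$. So $Z=\muu_c$ for a divisor $c$ of $r-1$. The converse
is Example \ref{example-main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-simple}]
Let $G$ be quasi-simple and let $\tau\in G$ be a non-central reflection of
positive genus. Every proper normal subgroup of $G$ is central, so the
conjugates of $\tau$ generate $G$. Thus $G\simeq W/\muu_c$ as in Theorem
\ref{theorem-one-class}.

If $r=2$, then $c=1$ and $G\simeq W$. This is impossible, because the
determinant is a non-trivial character of $W$. So $r\ge3$.

The group $W/Z(W)$ is a non-trivial quotient of $G$, so it is perfect. This
excludes the solvable groups in Theorem \ref{theorem-ST}. For the
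non-solvable members of the infinite series, and for the groups in the
second table, $W/Z(W)$ has a quotient of order $2$. So these are excluded
too, and $W$ is in the first table.

Since $G$ is perfect, $W=[W,W]\cdot\muu_c$. The determinant is injective on
$\muu_c$, so $[W,W]\cap\muu_c=\{1\}$. Hence $G\simeq[W,W]$ is one of the
groups
\[
\A_5,\quad\PSL_2(7),\quad3.\A_6,\quad\Sp_4(3),\quad\PSp_4(3),\quad\Sp_6(2).
\]
The simple ones among them are those in \eqref{eq-simple}.

Conversely, each group in the first table has the form $[W,W]\times\muu_c$,
where $\muu_c$ consists of scalars and $c$ divides $r-1$. Indeed, either
$c=2$ and $r$ is odd, or $c=3$ and $r=4$. So all six groups occur by Example
\ref{example-main}.
\end{proof}

\begin{thebibliography}{BCDP18}

\bibitem[AW97]{AW}
D.~Abramovich and J.~Wang.
\newblock Equivariant resolution of singularities in characteristic $0$.
\newblock {\em Math. Res. Lett.}, 4:427--433, 1997.

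\bibitem[BB00]{BB}
L.~Bayle and A.~Beauville.
\newblock Birational involutions of $\mathbf P^2$.
\newblock {\em Asian J. Math.}, 4:11--17, 2000.

\bibitem[Bir21]{Bir}
C.~Birkar.
\newblock Singularities of linear systems and boundedness of Fano varieties.
\newblock {\em Ann. of Math. (2)}, 193:347--405, 2021.

\bibitem[BCDP18]{BCDP}
J.~Blanc, I.~Cheltsov, A.~Duncan, and Yu.~Prokhorov.
\newblock Finite quasisimple groups acting on rationally connected
threefolds.
\newblock arXiv:1809.09226.

\bibitem[BPV09]{BPV}
J.~Blanc, I.~Pan, and T.~Vust.
\newblock On birational transformations of pairs in the complex plane.
\newblock {\em Geom. Dedicata}, 139:57--73, 2009.

\bibitem[BP13]{BP}
F.~Bogomolov and Yu.~Prokhorov.
\newblock On stable conjugacy of finite subgroups of the plane Cremona
group, I.
\newblock {\em Cent. Eur. J. Math.}, 11:2099--2105, 2013.

\bibitem[Che55]{Che}
C.~Chevalley.
\newblock Invariants of finite groups generated by reflections.
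\newblock {\em Amer. J. Math.}, 77:778--782, 1955.

\bibitem[Dem73]{Dem}
M.~Demazure.
\newblock Invariants sym\'etriques entiers des groupes de Weyl et torsion.
\newblock {\em Invent. Math.}, 21:287--301, 1973.

\bibitem[DI09]{DI}
I.~Dolgachev and V.~Iskovskikh.
\newblock Finite subgroups of the plane Cremona group.
\newblock In {\em Algebra, Arithmetic, and Geometry: in Honor of
Yu.~I.~Manin}, Progr. Math. 269, 443--548. Birkh\"auser, 2009.

\bibitem[Fue26]{Fue}
S.~Fuentes.
\newblock Almost simple subgroups of the space Cremona group.
\newblock arXiv:2610.31628.

\bibitem[Kol96]{Kol}
J.~Koll\'ar.
\newblock {\em Rational curves on algebraic varieties}.
\newblock Springer-Verlag, Berlin, 1996.

\bibitem[LT09]{LT}
G.~I. Lehrer and D.~E. Taylor.
\newblock {\em Unitary reflection groups}.
\newblock Cambridge University Press, Cambridge, 2009.

\bibitem[Log26]{Log}
K.~Loginov.
\newblock Finite abelian groups acting on rationally connected threefolds
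III: Classification.
\newblock arXiv:2611.28885.

\bibitem[Pro12]{Pro12}
Yu.~Prokhorov.
\newblock Simple finite subgroups of the Cremona group of rank $3$.
\newblock {\em J. Algebraic Geom.}, 21:563--600, 2012.

\bibitem[Pro13]{Pro13}
Yu.~Prokhorov.
\newblock On birational involutions of $\PP^3$.
\newblock {\em Izv. Math.}, 77:627--648, 2013.

\bibitem[PS16]{PS}
Yu.~Prokhorov and C.~Shramov.
\newblock Jordan property for Cremona groups.
\newblock {\em Amer. J. Math.}, 138:403--418, 2016.

\bibitem[ST54]{ST}
G.~C. Shephard and J.~A. Todd.
\newblock Finite unitary reflection groups.
\newblock {\em Canadian J. Math.}, 6:274--304, 1954.

\bibitem[Zha06]{Zha}
Q.~Zhang.
\newblock Rational connectedness of log $\mathbf Q$-Fano varieties.
\newblock {\em J. Reine Angew. Math.}, 590:131--142, 2006.

\end{thebibliography}

\end{document}
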